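\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Exact instability rates and the most unstable periodic wave in the fourth-order nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the instability rates of periodic waves of the integrable fourth-order nonlinear Schr\"odinger equation for every real value of the fourth-order coefficient $\gamma$. We prove that no sideband perturbation of a finite-gap wave has a larger growth rate than the squared eigenfunctions. We then obtain exact rates for the single- and double-periodic waves, the latter in terms of the Jacobi zeta function. For $\gamma\ge0$ all these waves are strictly less unstable than the unit plane wave, which corrects a comparison drawn earlier from numerical spectra. Finally, we find the largest rate among finite-gap waves of arbitrary genus with branch points in $[-1,1]$. Only a plane wave or a $\dn$ wave attains it, and the extremal wave changes at $\gamma=-1/12$, $-1/8$ and $-1/4$.
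\end{abstract}
\maketitle

\section{Introduction}

The focusing nonlinear Schr\"odinger (NLS) equation is the basic model of modulational instability in water waves and optical fibers. Rogue waves grow out of this instability, and its rate sets the time they need to form. It is therefore natural to ask how the rate depends on the background wave, and which background is the most unstable.

For the NLS equation, the stability of the elliptic traveling waves is known analytically \cite{DS,DU}. The double-periodic waves of Ref.~\cite{AEK} are finite-gap solutions of genus two \cite{Smirnov,CPW}. Pelinovsky \cite{Pel} computed their instability rates numerically and found them smaller than the rate of the plane wave.

Higher-order terms are needed for short pulses. The integrable fourth-order equation \cite{LPD} contains one extra coefficient $\gamma$, and it also has double-periodic solutions \cite{CA}. Sinthuja, Rajasekar and Senthilvelan \cite{SRS} computed instability rates for this equation at selected elliptic moduli $k$ and a few small $\gamma$. They concluded that the fourth-order term makes the double-periodic waves more unstable than the single-periodic ones. Both numerical studies examine only the perturbations built from squared eigenfunctions.

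In this article, we treat the problem analytically and obtain the following results.
\begin{enumerate}
\item The squared eigenfunctions give the exact growth rate at every nonzero Floquet exponent (Theorem~\ref{T1}).
\item The four families of Ref.~\cite{SRS} have explicit growth rates along their Lax spectra, and they are unstable for every real $\gamma$. For $\gamma\geq 0$ all are strictly less unstable than the unit plane wave, and this bound is sharp for both double-periodic families (Theorems~\ref{T2} and~\ref{T3}). At $\gamma=0$ this proves the observation of Ref.~\cite{Pel} on double-periodic waves.
\item For every real $\gamma$ we find the most unstable wave among all finite-gap waves with branch points in $[-1,1]$, whatever their genus (Theorem~\ref{T4}).
\end{enumerate}

Several of our tools are classical. Lemma~\ref{L1} is a form of the standard description of the Baker--Akhiezer function \cite{BBEIM}. Expansions in squared eigenfunctions go back to Kaup \cite{Kaup}; for co-periodic perturbations of finite-gap NLS solutions see Ref.~\cite{CI}. The shape of the complex bands in Lemma~\ref{L2} was studied in Refs.~\cite{BG,DS}. The last result rests on identifying the growth rate with the solution of a Dirichlet problem for the half-Laplacian. We then use the familiar smooth-fit principle of obstacle problems \cite{Sil}.

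The paper is arranged as follows. Section~\ref{S2} relates the instability rate to the Lax pair. Sections~\ref{S3} and~\ref{S4} deal with single- and double-periodic waves. Section~\ref{S5} solves the extremal problem, and Section~\ref{S6} concludes.

\section{Model and Lax pair}\label{S2}

We study the equation
\begin{multline}\label{eq}
iq_t+\tfrac12q_{xx}+|q|^2q+\gamma\big(q_{xxxx}+6\bar qq_x^2+4|q_x|^2q\\+8|q|^2q_{xx}+2q^2\bar q_{xx}+6|q|^4q\big)=0,\qquad\gamma\in\mathbb R .
\end{multline}
Put $\sigma_3=\operatorname{diag}(1,-1)$ and
\[
z=\lambda^2,\qquad \omega=z+8\gamma z^2,\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},\qquad M=\lambda\sigma_3+Q .
\]
Let
\[
W=\sigma_3+\frac Q\lambda+\frac1{2\lambda^2}\begin{pmatrix}|q|^2&q_x\\ \bar q_x&-|q|^2\end{pmatrix}+\cdots
\]
be the unique formal series with leading term $\sigma_3$ such that $W_x=[M,W]$ and $W^2=I$. The Lax pair of Eq.~\eqref{eq}, written out in Ref.~\cite{SRS}, is
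\begin{equation}\label{lax}
\psi_x=M\psi,\qquad \psi_t=N\psi,\qquad N=i(\omega W)_+ ,
\end{equation}
where $(\cdot)_+$ is the polynomial part in $\lambda$. Along solutions, $W_t=[N,W]$ \cite{Newell}. For imaginary $\lambda$ the terms of $W$ are Hermitian, so $M$ and $N$ are anti-Hermitian. We write $\Phi(x,t,\lambda)$ for the fundamental matrix of \eqref{lax} with $\Phi(0,0,\lambda)=I$. It is entire in $\lambda$, has determinant one, and is unitary for $\lambda\in i\mathbb R$.

\subsection{Finite-gap waves and their Lax spectrum}

By a \emph{finite-gap wave} we mean a smooth solution of Eq.~\eqref{eq}, $L$-periodic in $x$, with the following property. There is a real, even, monic polynomial $P(\lambda)$ of degree $2n\geq 2$ with simple roots such that
\[
\mathcal L=yW,\qquad y=\sqrt P=\lambda^n+\cdots,
\]
is a polynomial in $\lambda$. Then $\mathcal L_x=[M,\mathcal L]$, $\mathcal L_t=[N,\mathcal L]$ and $\mathcal L^2=PI$. For imaginary $\lambda$ the matrix $i^{-n}\mathcal L$ is Hermitian, so $\|\mathcal L\|^2=|P|$. Hence the coefficients of $\mathcal L$ are bounded in $(x,t)$.

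Let $\mathcal R$ be the compact curve $y^2=P(\lambda)$, of genus $n-1$. It has two points $\infty_\pm$, at which $y\sim\pm\lambda^n$. There are unique harmonic functions $h_1,h_2$ on $\mathcal R\setminus\{\infty_\pm\}$ such that
\begin{equation}\label{h}
h_1\mp\Re\lambda\quad\text{and}\quad h_2\mp\Re(i\omega)
\end{equation}
are bounded near $\infty_\pm$ and vanish at $\infty_+$.

\begin{lemma}\label{L1}
There is a constant $C$ such that, for every finite point $p=(\lambda,y)\in\mathcal R$, every nonzero solution of \eqref{lax} with $\mathcal L\psi=y\psi$ satisfies
\[
C^{-1}\le\frac{|\psi(x,t)|}{|\psi(0,0)|}\,e^{-xh_1(p)-th_2(p)}\le C\qquad\text{for all }x,t.
\]
\end{lemma}

\begin{proof}
The matrix $\mathcal L$ never vanishes, because $P$ has simple roots. So $\ker(\mathcal L-y)$ defines a holomorphic map $\ell_{x,t}:\mathcal R\to\mathbb{CP}^1$. This map depends continuously on the coefficients of $\mathcal L$, which range over a compact set. Its derivative is therefore bounded uniformly in $(x,t)$.

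Fix $(x,t)$, and let $f(p)$ be the logarithm of the quantity in the lemma. Near $\infty_+$ we have $\psi=\psi_1\,(1,O(\lambda^{-1}))^T$ and $N=i\omega W+O(\lambda^{-1})$. Thus
\begin{equation}\label{inf}
\partial_x\log\psi_1=\lambda+O(\lambda^{-1}),\qquad \partial_t\log\psi_1=i\omega+O(\lambda^{-1}),
\end{equation}
with holomorphic remainders. The same holds for $\psi_2$ at $\infty_-$, with opposite signs. So $f$ is smooth on all of $\mathcal R$, and $f(\infty_+)=0$.

Up to a constant factor, the Laplacian of $f$ is the difference of the pullbacks of the Fubini--Study area form by $\ell_{x,t}$ and $\ell_{0,0}$. It is bounded uniformly in $(x,t)$. Green's representation formula on $\mathcal R$ now bounds $f$ uniformly.
\end{proof}

For imaginary $\lambda$ the norm $|\psi|$ is constant, so $h_1=h_2=0$ there on both sheets. Hence the differences \eqref{h} also vanish at $\infty_-$, and uniqueness gives
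\begin{equation}\label{sym}
h_j(\lambda,-y)=-h_j(\lambda,y),\quad h_1(\bar\lambda,\bar y)=h_1(\lambda,y),\quad h_2(\bar\lambda,\bar y)=-h_2(\lambda,y).
\end{equation}
In particular $|h_1|$ and $|h_2|$ are continuous functions of $\lambda$. They are even, because $P$ is even.

The monodromy matrix $T=\Phi(L,0,\lambda)$ commutes with $\mathcal L(0,0)$. By Lemma~\ref{L1} its eigenvalues $\rho^{\pm1}$ have moduli $e^{\pm Lh_1}$. The Lax spectrum is therefore
\[
\Sigma=\{\lambda:h_1=0\}.
\]
Near $\infty_+$ the harmonic function $h_1=\Re\lambda+O(\lambda^{-1})$ vanishes only on $i\mathbb R$, so $\Sigma\setminus i\mathbb R$ is bounded.

If all roots of $P$ are real, then
\begin{equation}\label{cross}
\Sigma=i\mathbb R\cup\{\lambda:\lambda^2\in E\},\qquad E=\{z\ge0:P(\sqrt z)\le0\}.
\end{equation}
Indeed, $y$ is imaginary on the real bands, so $h_1=0$ there by \eqref{sym}. On the right half-plane minus the bands, the branch of $h_1$ that behaves like $\Re\lambda$ is positive by the maximum principle.

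\subsection{Linear perturbations}

We linearize Eq.~\eqref{eq} and its conjugate, and treat the variations $g_1$ of $q$ and $g_2$ of $\bar q$ as independent. A physical perturbation is recovered as $g_1+\bar g_2$. If $\delta M$ and $\delta N$ are the variations of $M$ and $N$, the linearized system is
\begin{equation}\label{lin}
\delta M_t-\delta N_x+[\delta M,N]+[M,\delta N]=0,\qquad \delta M=\begin{pmatrix}0&g_1\\-g_2&0\end{pmatrix}.
\end{equation}
Let $\theta$ be real with $e^{i\theta L}\ne1$. A \emph{$\theta$-perturbation} is a smooth solution $g=(g_1,g_2)$ with $g(x+L,t)=e^{i\theta L}g(x,t)$. Its growth rate is
\[
\chi(g)=\limsup_{t\to+\infty}\,t^{-1}\log\sup_x|g(x,t)| .
\]
The \emph{instability rate} $\sigma$ of the wave is the supremum of $\chi(g)$ over all such $\theta$ and $g$. For the Floquet modes of Refs.~\cite{Pel,SRS}, $\chi(g)$ is the quantity called $\Re\Lambda$ there. We leave out only the single exponent $\theta=0$, which has measure zero in the Bloch decomposition of a localized perturbation.

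\begin{theorem}\label{T1}
Let $\Sigma_\theta$ be the set of $\lambda$ for which $\rho^2=e^{\pm i\theta L}$. The largest growth rate of a $\theta$-perturbation of a finite-gap wave is $2\max_{\Sigma_\theta}|h_2|$. Consequently
\begin{equation}\label{sigma}
\sigma=2\max_{\lambda\in\Sigma}|h_2(\lambda)| .
\end{equation}
\end{theorem}

\begin{proof}
For any solution $\psi$ of \eqref{lax}, the pair $(\psi_1^2,-\psi_2^2)$ solves \eqref{lin} \cite{Newell,SRS}. Let $\lambda\in\Sigma_\theta$, and take $\psi$ on the sheet where $h_2\geq0$. By Lemma~\ref{L1} we get a $\theta$- or $(-\theta)$-perturbation with rate $2|h_2|$. The symmetry $(g_1,g_2)\mapsto(\bar g_2,\bar g_1)$ reverses the sign of $\theta$. This proves the lower bound. For the upper bound, let $g$ be any $\theta$-perturbation.

\emph{Step 1: a meromorphic potential.} Equation \eqref{lin} says that the form $\Phi^{-1}(\delta M\,dx+\delta N\,dt)\Phi$ is closed. So, for any traceless matrix $Y_0(\lambda)$,
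\[
Y=\Phi\Big(Y_0+\int_{(0,0)}^{(x,t)}\Phi^{-1}(\delta M\,dx+\delta N\,dt)\Phi\Big)\Phi^{-1}
\]
satisfies $Y_x=[M,Y]+\delta M$ and $Y_t=[N,Y]+\delta N$.

Choose $Y_0$ so that $Y(L,0)=e^{i\theta L}Y(0,0)$. This is a linear equation for $TY_0T^{-1}-e^{i\theta L}Y_0$ with an entire right-hand side. Conjugation by $T$ has eigenvalues $1$ and $\rho^{\pm2}$. Hence $Y_0$ is meromorphic, with poles only in $\Sigma_\theta$.

The difference $Y(x+L,t)-e^{i\theta L}Y(x,t)$ solves the homogeneous system and vanishes at the origin, so it vanishes identically. Since the integral above is entire in $\lambda$,
\begin{equation}\label{res}
\operatorname{Res}Y=\operatorname{Res}\,\Phi Y_0\Phi^{-1}\quad\text{at every pole.}
\end{equation}

\emph{Step 2: large $\lambda$.} Let $\mathcal N=\{\pm i\theta/2+i\pi j/L:j\in\mathbb Z\}$. Fix $\epsilon>0$ smaller than half the least distance between distinct points of $\mathcal N$. By \eqref{inf}, $\rho=\exp(\lambda L+O(\lambda^{-1}))$. So all large points of $\Sigma_\theta$ lie in the $\epsilon$-discs centered on $\mathcal N$, one in each disc. These points are imaginary, as $\Sigma\setminus i\mathbb R$ is bounded. They are at most simple poles of $Y$, because $\rho'\neq0$ and $T$ is analytically diagonalizable there.

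Fix $t$, and let $\operatorname{dist}(\lambda,\mathcal N)\ge\epsilon$. Denote by $\|\cdot\|_j$ the $H^j$ norm on functions with Floquet multiplier $e^{i\theta L}$. Their wave numbers $\kappa\in\theta+2\pi\mathbb Z/L$ satisfy
\[
\kappa\ne0,\qquad |i\kappa\mp2\lambda|\ge2\epsilon,\qquad |i\kappa\mp2\lambda|+|\kappa|\ge2|\lambda| .
\]
Thus $\partial_x^{-1}:H^1\to H^2$ is bounded, and $(\partial_x\mp2\lambda)^{-1}:H^2\to H^1$ has norm $O(|\lambda|^{-1})$.

Suppose that a traceless matrix $X$ with this multiplier solves $X_x=[M,X]+R$, where $R$ is off-diagonal. In components,
\begin{gather*}
\partial_xX_{11}=qX_{21}+\bar qX_{12},\\
(\partial_x-2\lambda)X_{12}=R_{12}-2qX_{11},\qquad(\partial_x+2\lambda)X_{21}=R_{21}-2\bar qX_{11}.
\end{gather*}
It follows that
\[
\|X_{11}\|_2\le C(\|X_{12}\|_1+\|X_{21}\|_1)\le C'|\lambda|^{-1}(\|X_{11}\|_2+\|R\|_2).
\]
For large $\lambda$ this gives $\|X\|_1\le C''\|R\|_2/|\lambda|$. Now put
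\[
Y_1=-\frac12\begin{pmatrix}a&g_1\\g_2&-a\end{pmatrix},\qquad a=\partial_x^{-1}(qg_2+\bar qg_1).
\]
Then $X=Y-Y_1/\lambda$ solves the equation above with the off-diagonal forcing $R=([Q,Y_1]-\partial_xY_1)/\lambda$. Hence, uniformly in $x$,
\begin{equation}\label{Yas}
Y=Y_1/\lambda+O(\lambda^{-2}).
\end{equation}

\emph{Step 3: summation of residues.} Integrating \eqref{Yas} over large circles that avoid the discs shows that $Y_1(x,t)$ is the sum of the residues of $Y$.

Integrating \eqref{Yas} at $t=0$ around one disc shows that the residue at a large pole $\lambda_j$ is $O(|\lambda_j|^{-2})$. Its norm does not depend on $(x,t)$, by \eqref{res}, since the pole is simple and $\Phi$ is unitary there. So the large poles contribute a sum that is bounded uniformly in $t$.

For each of the finitely many other poles $\lambda_j$, we integrate $\Phi Y_0\Phi^{-1}$ over a small circle that avoids the roots of $P$. On this circle Lemma~\ref{L1} gives $\|\Phi^{\pm1}\|\le Ce^{t|h_2|}$ for $0\le x\le L$ and $t\ge0$. Since the circle is arbitrarily small, the residue has growth rate at most $2|h_2(\lambda_j)|$.

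The matrix $Y_1$ contains $g$, so the upper bound follows. Finally, the union of the sets $\Sigma_\theta$ omits only a discrete subset of $\Sigma$, and $\Sigma$ has no isolated points. This gives \eqref{sigma}.
\end{proof}

\section{Instability rates of single-periodic waves}\label{S3}

From now on $0<k<1$ and $k'=\sqrt{1-k^2}$. Equation \eqref{eq} has standing waves with profiles $f=\dn(x,k)$ and $f=k\cn(x,k)$ \cite{SRS}. They satisfy $f_x^2+f^4=4\beta f^2+b_1$, where
\[
(4\beta,b_1)=(2-k^2,-k'^2)\ \text{ for }\dn,\qquad (4\beta,b_1)=(2k^2-1,k^2k'^2)\ \text{ for }\cn .
\]
They are finite-gap waves with $\mathcal L=(zW)_+-\beta\sigma_3$ and $P=(z-\beta)^2+b_1/4$. Checking the conditions \eqref{h} gives
\begin{equation}\label{h2single}
h_2=\Re\big[\,i\big(1+8\gamma(z+\beta)\big)\,y\,\big].
\end{equation}
The factor $1+8\gamma(z+\beta)$ is missing from the relation between $\Lambda$ and $\lambda$ used in Ref.~\cite{SRS}. For this reason the single-periodic rates reported there do not depend on $\gamma$.

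For an interval $I=[c-r,c+r]$ define
\begin{equation}\label{FI}
F_I(z)=\big(1+8\gamma(z+c)\big)\sqrt{(z-c)^2-r^2},
\end{equation}
where the root behaves like $z$ at infinity. Then $\Im F_I=\Im\omega+o(1)$. On the upper side of $I$, with $z=c+r\cos\varphi$,
\[
2\Im F_I=2r\sin\varphi\,(1+16\gamma c+8\gamma r\cos\varphi).
\]
For $(a,b)\ne(0,0)$ and $D=\sqrt{a^2+8b^2}$, elementary calculus gives
\begin{equation}\label{m}
m(a,b):=\max_\varphi\ \sin\varphi\,(|a|+|b|\cos\varphi)=\frac{(D+3|a|)^{3/2}}{4\sqrt{2(D+|a|)}} .
\end{equation}
The unit plane wave has $P=z-1$, $E=[0,1]$ and $h_2=-\Im F_{[0,1]}$. Its rate is therefore
\begin{equation}\label{s0}
\sigma_0(\gamma)=m(1+8\gamma,4\gamma)\ \ge\ |1+8\gamma| .
\end{equation}

\subsection{Location of the complex bands}

The next lemma serves both for the $\cn$ wave and for one double-periodic family. Let $b=\cos\varphi_0$ with $0<\varphi_0<\pi$. On the elliptic curve $\eta^2=w(w^2-2bw+1)$, let $H$ be the harmonic function that is odd in $\eta$ and equals $2\Re(\eta/w)+o(1)$ at infinity. Its zeros project to a set $\Sigma_b$ in the $w$-plane.

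\begin{lemma}\label{L2}
The set $\Sigma_b$ contains $(-\infty,0]$. All its other points satisfy $|w|\le1$. If $b<0$, they also satisfy $\Re w\le b$.
\end{lemma}

\begin{proof}
We have $dH=\Re[(w-c)\,dw/\eta]$, where $c$ is real by symmetry. Being odd, $H$ vanishes at the finite branch points. It then vanishes on $(-\infty,0]$, where $\eta$ is imaginary. It suffices to consider $\Im w\ge0$, with $\eta\sim w^{3/2}$.

On the outer side of the circle $w=e^{i\varphi}$,
\[
dH=\frac{-\sin\varphi\,d\varphi}{\sqrt{2\cos\varphi-2b}}\quad(0<\varphi<\varphi_0),\qquad
dH=\frac{(\cos\varphi-c)\,d\varphi}{\sqrt{2b-2\cos\varphi}}\quad(\varphi_0<\varphi<\pi).
\]
Since $H=0$ at $\varphi=\varphi_0$ and at $\varphi=\pi$, the second formula forces $-1<c<b$. Along the second arc $H$ thus rises and then falls, so $H>0$ there. The first formula gives $H>0$ for $0\le\varphi<\varphi_0$. Also $H$ increases on $[1,\infty)$. By the maximum principle, $H>0$ for $|w|>1$, $\Im w>0$.

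Now let $b<0$. Consider the upper half-plane minus the set $\{|w|\le1,\ \Re w\le b\}$. On $(0,\infty)$ we have $dH>0$, so $H>0$. On the right side of the chord $w=b+i\tau$, $0<\tau<\sin\varphi_0$,
\[
dH=-\Big(1+\frac c{|w|}\Big)\frac{\Im\sqrt w\;d\tau}{\sqrt{\sin^2\varphi_0-\tau^2}} .
\]
Here $|w|$ increases from $|b|<|c|$ to $1>|c|$. So $H$ rises and then falls between two zero values, and $H>0$ on the chord. Thus $H\geq0$ on the whole boundary, and $H>0$ in the domain by the maximum principle.
\end{proof}

\subsection{Rates of the $\dn$ and $\cn$ waves}

\begin{theorem}\label{T2}
For every real $\gamma$,
\begin{equation}\label{sdn}
\sigma_{\dn}=k'\,m\big(1+4\gamma(2-k^2),\,4\gamma k'\big)>0 .
\end{equation}
With $b=2k^2-1$ and $\Pi(w)=(1+2\gamma(w+b))^2(w^2-2bw+1)$,
\begin{equation}\label{scn}
\sigma_{\cn}=\tfrac12\max_{w\in\Sigma_b}\big|\Im\sqrt{\Pi(w)}\big|,\qquad 0<\sigma_{\cn}<1+4|\gamma| .
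\end{equation}
For $\gamma\ge0$ both rates are smaller than $\sigma_0(\gamma)$, and $\sigma_{\dn}$ decreases strictly from $\sigma_0(\gamma)$ to $0$ as $k$ goes from $0$ to $1$.
\end{theorem}

\begin{proof}
For the $\dn$ wave, $E=[\beta-k'/2,\beta+k'/2]$ and $h_2=-\Im F_E$. So \eqref{sdn} follows from \eqref{sigma} and \eqref{m}. For $\gamma\ge0$ it is strictly increasing in $k'$.

For the $\cn$ wave put $w=4z$ and $\eta=8\lambda y$. This maps $\mathcal R$ onto the curve of Lemma~\ref{L2}, and $h_1=H/4$ by uniqueness. Equation \eqref{h2single} then gives the formula in \eqref{scn}. Only points with $|w|\le1$ contribute, and there $|\Pi|<4(1+4|\gamma|)^2$. This gives the upper bound, which is at most $\sigma_0(\gamma)$ for $\gamma\ge0$.

It remains to show that $\sigma_{\cn}>0$. Near $e^{i\varphi_0}$ the set $\Sigma_b$ contains a nonreal analytic arc. Let $\Theta(w)$ be the analytic function equal to $\bar w$ on this arc, and put $\mu=(w-c)^2/\eta^2$. The differential $\mu\,dw^2$ is real along the arc. If $\sigma_{\cn}=0$, then $\Pi$ is real there too. Hence
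\[
\Pi(\Theta)=\Pi(w),\qquad \mu(\Theta)\,\Theta'^2=\mu(w).
\]
By the first identity $\Theta$ is algebraic. It continues to a neighborhood of infinity, where $\Theta\sim\varepsilon w$ for a root of unity $\varepsilon$. Since $\mu\sim1/w$, the second identity forces $\varepsilon=1$. As $\Pi^{1/\deg\Pi}$ is univalent near infinity, $\Theta\equiv w$. Then the arc is real, a contradiction.
\end{proof}

At $\gamma=0$, Eq.~\eqref{sdn} reduces to the value $k'$ found in Ref.~\cite{Pel}.

\section{Instability rates of double-periodic waves}\label{S4}

\subsection{The two families and their spectral curves}

With $\nu=1+k$, the phase-repeated and phase-alternating NLS waves are \cite{AEK,CPW}
\begin{align*}
q_R^0&=k\,\frac{\cn(t,k)\cn(\sqrt\nu x,\tau)+i\sqrt\nu\,\sn(t,k)\dn(\sqrt\nu x,\tau)}{\sqrt\nu\,\dn(\sqrt\nu x,\tau)-\dn(t,k)\cn(\sqrt\nu x,\tau)}\,e^{it},&\tau^2&=\frac{1-k}{1+k},\\
q_A^0&=\frac{\dn(t,k)\cn(\sqrt2x,\tau)+i\sqrt{k\nu}\,\sn(t,k)}{\sqrt\nu-\sqrt k\,\cn(t,k)\cn(\sqrt2x,\tau)}\,e^{ikt},&\tau^2&=\frac{1-k}2 .
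\end{align*}
In Ref.~\cite{CPW} it is shown that, for each of them, $\mathcal L_x=[M,\mathcal L]$ has a cubic solution $\mathcal L=\lambda^3\sigma_3+\cdots$ whose square is a constant even polynomial $P$.

We read off $P$ at $t=0$. Set $(\alpha,\beta)=(k,1)$ for the family $R$ and $(\alpha,\beta)=(1,k)$ for the family $A$. The initial profiles are real and satisfy $q_x^2=(\alpha+2\sqrt\beta\,q)^2-q^4$. Then
\[
\mathcal L_{11}=\lambda\big(z+\tfrac12q^2-\beta\big),\qquad \mathcal L_{12},\ \mathcal L_{21}=\tfrac12\lambda q_x\pm\big(zq+\tfrac12\alpha\sqrt\beta\big),
\]
and therefore
\begin{equation}\label{Pdp}
P=(z-\beta)\big(z^2-\beta z+\tfrac14\alpha^2\big),\qquad \lambda y=z^2-\beta z+\tfrac18\alpha^2+O(z^{-2}).
\end{equation}
Multiply the last expansion by $W$ and take polynomial parts. This gives
\[
N=iB\,(zW)_++8i\gamma\lambda\mathcal L-i\gamma\alpha^2\sigma_3,\qquad B=1+8\beta\gamma .
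\]
The term with $\mathcal L$ drops out of the compatibility condition. So the double-periodic waves of Eq.~\eqref{eq} are
\begin{equation}\label{dp}
q(x,t)=q^0(x,Bt)\,e^{-2i\gamma\alpha^2t},
\end{equation}
and they have the same $P$. Solutions of this form were found in Ref.~\cite{CA}. The constants printed in Ref.~\cite{SRS} should be replaced by those in \eqref{dp}, with which they agree as $k\to1$.

Put $s=2z-\beta$. Then $16(\lambda y)^2=(s^2-\beta^2)(s^2-\beta^2+\alpha^2)$. This elliptic curve is uniformized by $4\lambda y=-iJ(u)$, $J=-ds/du$, where
\begin{equation}\label{unif}
\begin{aligned}
R:&\quad s=\dn u,&J&=k^2\sn u\cn u,\\
A:&\quad s=k\cn u,&J&=k\sn u\dn u .
\end{aligned}
\end{equation}
All elliptic functions of $u$ have modulus $k$ and quarter periods $K$, $iK'$. Let $Z(u)$ be the Jacobi zeta function. We claim that
\begin{equation}\label{h2dp}
2h_2=\Re\big[\,B\,Z(u)+4\gamma J(u)\,\big].
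\end{equation}
Indeed, $\Re Z$ has periods $2K$ and $2iK'$, so the right side is single-valued. It is harmonic away from the poles of $s$. At a pole $u_0$ we have $s=\mp i/(u-u_0)+o(1)$, corresponding to $\infty_\pm$, and $\Re Z=\Re (u-u_0)^{-1}+o(1)$. Hence, at $\infty_\pm$,
\[
\Re Z=\pm2\Re(iz)+o(1),\qquad \Re J=\pm4\Re\big(i(z^2-\beta z)\big)+o(1).
\]
The right side of \eqref{h2dp} is thus $\pm2\Re(i\omega)+o(1)$, as required.

\subsection{Exact rates and comparison with the plane wave}

\begin{lemma}\label{L3}
For every complex $u$ away from the poles,
\[
|\Re Z(u)|\le|k\sn u|\Big(1-\frac{k'^4}{(|k\cn u|^2+|\dn u|^2)^2}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The function $\Re Z$ is $2iK'$-periodic, and it vanishes on the lines $\Re u=0$ and $\Re u=K$. The pole of $Z$ at $iK'$ has residue $1$. By the maximum principle $\Re Z>0$ for $0<\Re u<K$. Since $Z(2K-u)=-Z(u)$, we have $\Re Z<0$ for $K<\Re u<2K$.

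By symmetry and continuity we may assume $0<\Re u<K$. Write $r=k\sn u$, $s=k\cn u$ and $d=\dn u$. The shift formulas are
\[
Z(u+K)=Z(u)-\frac{rs}d,\qquad Z(u+K+iK')=Z(u)-\frac{rd}s-\frac{i\pi}{2K}.
\]
They give $\Re Z\le\Re(rs/d)$ and $\Re Z\le\Re(rd/s)$. Multiply these by $|d|^2$ and $|s|^2$ respectively, and add:
\[
0\le(|s|^2+|d|^2)\Re Z\le2\Re r\,\Re(s\bar d).
\]
Finally, $(|s|^2+|d|^2)^2-4(\Re s\bar d)^2=|d^2-s^2|^2=k'^4$.
\end{proof}

\begin{theorem}\label{T3}
(i) For every real $\gamma$, the phase-repeated wave has the rate
\begin{equation}\label{sR}
\sigma_R=\max_{0\le u\le K}\Big[\,|1+8\gamma|\,Z(u)+4|\gamma|\,k^2\sn u\cn u\,\Big],
\end{equation}
and $0<\sigma_R<\sigma_0(\gamma)$.

(ii) For every real $\gamma$, the phase-alternating wave has the rate
\begin{equation}\label{sA}
\sigma_A=\max_{k(\cn u-1)\in\Sigma_{-k}}\Big|\Re\big[(1+8k\gamma)Z(u)+4\gamma k\sn u\dn u\big]\Big|>0 .
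\end{equation}
For $\gamma\ge0$, $\sigma_A<\sigma_0(\gamma)$.

(iii) Both bounds are sharp: in the stated ranges of $\gamma$, $\sigma_R$ and $\sigma_A$ tend to $\sigma_0(\gamma)$ as $k\to1$.
\end{theorem}

\begin{proof}
(i) By \eqref{Pdp} all roots of $P$ are real, and $E=\{z:k'\le|2z-1|\le1\}$. The two bands correspond to $u\in[0,K]$ and $u\in[0,K]+2iK'$. The shift by $2iK'$ preserves $\Re Z$ and reverses the sign of $J$. Since $Z$ and $J$ are positive on $(0,K)$, Eqs.~\eqref{sigma} and \eqref{h2dp} give \eqref{sR} and $\sigma_R>0$.

For $0<u<K$ write $k\sn u=\sin\varphi$ and $\dn u=\cos\varphi$. Then $k\cn u<\cos\varphi$, and $Z<\sin\varphi$ by Lemma~\ref{L3}. Comparison with \eqref{m} and \eqref{s0} gives $\sigma_R<\sigma_0$.

(ii) Put $w=2(z-k)=s-k$ and $\eta=\sqrt8\,y$. This maps $\mathcal R$ onto the curve of Lemma~\ref{L2} with $b=-k$, and $h_1=H/\sqrt8$ by uniqueness. So \eqref{sA} follows from \eqref{sigma} and \eqref{h2dp}.

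The half-line $w\le0$ consists of the imaginary $\lambda$-axis, where $h_2=0$, and of the real band $u\in[0,2K]$. The point $u=K$ gives $\sigma_A\ge4|\gamma|kk'$. For $\gamma=0$ we have $\sigma_A\geq\max_{[0,K]}Z>0$. Thus $\sigma_A>0$ in all cases.

Now let $\gamma\ge0$. For $0<u<2K$, with $\varphi$ as above, Lemma~\ref{L3} gives
\[
2|h_2|<\sin\varphi\,(1+8\gamma+4\gamma\cos\varphi)\le\sigma_0 .
\]

At all remaining points of the spectrum, Lemma~\ref{L2} gives $|s-k|\le1$ and $\Re s\le0$. With $\varrho=|s|^2$, this implies $2k|\Re s|\le k'^2-\varrho$. In particular $\varrho\le k'^2$, and
\[
|\dn u|^4=|s^2+k'^2|^2=(k'^2-\varrho)^2+4k'^2(\Re s)^2\le(k'^2-\varrho)^2/k^2 .
\]
Hence $|s|^2+|\dn u|^2\le k'^2/k$. Also $|k\sn u|^2=|k^2-s^2|\le k^2+\varrho\le1$. Lemma~\ref{L3} now yields $|\Re Z|\le k'$.

For the other term we have two bounds:
\[
|J|^2\le\frac{(k^2+\varrho)(k'^2-\varrho)}k\le\frac1{4k},\qquad |J|^2\le|s^2+k'^2|\le2 .
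\]
If $k\ge1/4$, the first gives $8kk'+4|J|\le4+4$. If $k<1/4$, the second gives $8kk'+4|J|\le2+4\sqrt2<8$. In both cases
\[
2|h_2|\le k'+\gamma(8kk'+4|J|)<1+8\gamma\le\sigma_0 .
\]

(iii) For fixed real $u$ and $k\to1$, we have $Z\to\tanh u$, $J\to\tanh u\operatorname{sech}u$ and $B\to1+8\gamma$. Putting $\tanh u=\sin\varphi$ shows that the lower limits of $\sigma_R$ and $\sigma_A$ are at least $\sigma_0$.
\end{proof}

The plane wave is the endpoint $k=0$ of the $\dn$ family. So, for $\gamma\geq0$, every double-periodic wave \eqref{dp} is less unstable than all $\dn$ waves of sufficiently small modulus. The fourth-order term therefore does not reverse the ordering known for the NLS equation. For the two values of $\gamma$ used in Ref.~\cite{SRS}, formula \eqref{s0} gives the common supremum: $\sigma_0(0.01)\approx1.081$ and $\sigma_0(0.05)\approx1.414$.

\section{The most unstable wave}\label{S5}

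We now consider all finite-gap waves whose branch points are real and lie in $[-1,1]$, so that $E\subset[0,1]$. This class contains the $\dn$ waves and the phase-repeated waves. After rescaling, it also contains the waves of arbitrarily high genus generated by the profiles $j\dn(x,k)$, $j\in\mathbb N$ \cite{BLOT}. The interval $[-1,1]$ is only a normalization, since $q\mapsto aq(ax,a^2t)$ multiplies branch points by $a$ and replaces $\gamma$ by $\gamma/a^2$.

\subsection{A boundary value problem for the growth rate}

For $\Im z>0$ let $G_E(z)=-h_2(\sqrt z,y)$, on the sheet $y\sim\lambda^n$. Let $\partial_\perp$ be the derivative in $\Im z$ on the real axis.

The function $G_E$ vanishes for $z<0$, where $\lambda$ is imaginary. By \eqref{sym} it vanishes at $z>0$ where $y$ is real, and it has zero normal derivative where $y$ is imaginary. Thus $G_E$ is harmonic, continuous up to the real axis, and
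\begin{equation}\label{bvp}
G_E=\Im\omega+o(1)\ \text{ at }\infty,\qquad G_E=0\ \text{ on }\mathbb R\setminus E,\qquad\partial_\perp G_E=0\ \text{ on }\operatorname{int}E .
\end{equation}
Equivalently, its boundary values vanish off $E$ and solve $(-\partial_z^2)^{1/2}G_E=1+16\gamma z$ on $E$. By Theorem~\ref{T1} and \eqref{cross},
\[
\sigma=2\max_E|G_E| .
\]

\begin{lemma}\label{L4}
Let $v$ be harmonic for $\Im z>0$, continuous up to the real axis, and zero at infinity. Suppose that $v\le0$ on $\mathbb R\setminus E$ and $\partial_\perp v\ge0$ on $\operatorname{int}E$. Then $v\le0$. Moreover $v<0$ on $\operatorname{int}E$, unless $v\equiv0$.
\end{lemma}

\begin{proof}
Suppose that $v\not\equiv0$ and that one of the claims fails. Then $v$ attains its maximum at a point of $\operatorname{int}E$. Hopf's lemma gives $\partial_\perp v<0$ there, a contradiction.
\end{proof}

\begin{corollary}\label{C1}
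For $\gamma\ge-1/16$, $G_E\ge0$ on $E$, and $\sigma$ is nondecreasing both in $\gamma$ and in the set $E\subset[0,1]$. For every real $\gamma$, $\sigma_R$ is strictly increasing in $k$.
\end{corollary}

\begin{proof}
For $\gamma\ge-1/16$ we have $\partial_\perp\Im\omega=1+16\gamma z\ge0$ on $[0,1]$. Apply Lemma~\ref{L4} first to $\Im\omega-G_E$, which gives $G_E\ge0$ on $E$. Then apply it to $G_E-G_{E'}$ for $E\subset E'$. Monotonicity in $\gamma$ follows from the first argument with $\omega$ replaced by $z^2$, since $G_E$ is affine in $\gamma$.

In \eqref{sR} fix $s=\dn u$. Then $Z$ is $2G_E$ at $\gamma=0$, and $E$ grows with $k$, so $Z$ increases strictly. The term $k^2\sn u\cn u=\sqrt{(1-s^2)(s^2-k'^2)}$ increases too.
\end{proof}

For $\gamma\ge0$, as $k$ goes from $0$ to $1$, $\sigma_R$ therefore rises from $0$ to $\sigma_0$ while $\sigma_{\dn}$ falls from $\sigma_0$ to $0$. The two rates cross at exactly one modulus.

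\subsection{The sharp bound}

\begin{theorem}\label{T4}
For real $\gamma$, every finite-gap wave with branch points in $[-1,1]$ satisfies $\sigma\le S(\gamma)$, where
\[
S(\gamma)=\begin{cases}
\sigma_0(\gamma),&\gamma\ge-\frac1{12}\ \text{ or }\ \gamma\le-\frac14,\\[6pt]
\dfrac{\sqrt3}{48|\gamma|},&-\frac18\le\gamma\le-\frac1{12},\\[10pt]
\dfrac{\sqrt3\,(1+16\gamma)^2}{48|\gamma|},&-\frac14\le\gamma\le-\frac18 .
\end{cases}
\]
In the three cases, equality holds for
\[
E=[0,1],\qquad E=\Big[0,\frac1{12|\gamma|}\Big],\qquad E=\Big[\frac{1-4|\gamma|}{12|\gamma|},1\Big],
\]
respectively, and for no other $E$. (At $\gamma=-1/8$ both of the last two sets are extremal.) These sets belong to the unit plane wave, a plane wave of smaller amplitude, and a rescaled $\dn$ wave. Every wave of genus two or more in this class has $\sigma<S(\gamma)$.
\end{theorem}

\begin{proof}
We bound $G_E$ and $-G_E$ separately by means of the functions \eqref{FI}. On the real axis, $\Im F_I=0$ outside $I$ and $\partial_\perp\Im F_I=\Re F_I'$. This derivative vanishes inside $I$. Write $\Gamma=-\gamma$.

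\emph{Bound for $G_E$.} If $\Gamma\le1/12$, take $I=[0,1]$. On $I$,
\[
\Im F_I=(1+4\gamma+8\gamma z)\sqrt{z(1-z)}\ge0 .
\]
If $\Gamma>1/12$, take $I=[0,l_+]$ with $l_+=1/(12\Gamma)$. Then
\[
F_I=-8\Gamma\,z^{1/2}(z-l_+)^{3/2}.
\]
So $\Im F_I\ge0$ on $I$, $F_I$ is $C^1$ at $l_+$, and $F_I'<0$ on $(l_+,1]$. In both cases Lemma~\ref{L4} applies to $v=G_E-\Im F_I$. It gives $G_E\le\Im F_I$.

\emph{Bound for $-G_E$.} If $\Gamma\le1/16$, then $-G_E\le0$ on $E$ by Corollary~\ref{C1}. If $\Gamma\ge1/4$, take $I=[0,1]$, on which $\Im F_I\le0$. If $1/16<\Gamma<1/4$, take $I=[a,1]$, where
\[
a=1-l_-,\qquad l_-=\frac{16\Gamma-1}{12\Gamma}\in(0,1).
\]
Then $F_I=-8\Gamma(z-a)^{3/2}(z-1)^{1/2}$. So $\Im F_I\le0$ on $I$, and $F_I$ is $C^1$ at $a$. On $[0,a)$,
\[
F_I=-8\Gamma(a-z)^{3/2}(1-z)^{1/2},
\]
so $F_I'>0$ there. In the last two cases Lemma~\ref{L4} applies to $v=\Im F_I-G_E$. It gives $-G_E\le-\Im F_I$.

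\emph{The maxima.} For $I=[0,1]$ we have $2\max_I|\Im F_I|=\sigma_0$. For an interval of length $l=l_\pm$,
\[
2\max_I|\Im F_I|=16\Gamma\max_{0\le\xi\le l}\xi^{3/2}(l-\xi)^{1/2}=3\sqrt3\,\Gamma l^2 .
\]
This equals $\sqrt3/(48\Gamma)$ for $l_+$ and $\sqrt3(16\Gamma-1)^2/(48\Gamma)$ for $l_-$. We compare the two bounds in each range.
\begin{itemize}
\item For $1/16<\Gamma\le1/12$, the value for $l_-$ is at most $\sqrt3/36$, while $\sigma_0\ge1/3$.
\item For $1/12<\Gamma<1/4$, the value for $l_+$ is the larger one exactly when $\Gamma<1/8$.
\item For $\Gamma\ge1/4$, the value for $l_+$ is at most $\sqrt3/12$, while $\sigma_0\ge1$.
\end{itemize}
This proves $\sigma\le S(\gamma)$.

\emph{Equality.} If $\sigma=S(\gamma)$, then the relevant $v$ vanishes at an interior point of $E$. By Lemma~\ref{L4}, $G_E\equiv\Im F_I$. Now $\Im F_I\ne0$ inside $I$, and $\partial_\perp\Im F_I\ne0$ on $(0,1)\setminus I$. So \eqref{bvp} forces $E=I$, and the genus is at most one.

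Conversely, $E=[0,l]$ is the spectrum of the plane wave of amplitude $\sqrt l$. The set $E=[a,1]$ is the spectrum of the standing wave with profile $A\dn(Ax,k)$, where $A=1+\sqrt a$ and $k'=(1-\sqrt a)/(1+\sqrt a)$. In each case $G_E=\Im F_E$, so the bound is attained.
\end{proof}

The function $S$ is a supremum of convex functions of $\gamma$, hence convex. It decreases just to the left of $\gamma=-1/8$ and increases just to the right. Its minimum is therefore $S(-1/8)=\sqrt3/6$, compared with $S(0)=1$.

\section{Conclusion}\label{S6}

We have shown that the instability rate of a finite-gap wave of the fourth-order NLS equation is the maximum of the function $2|h_2|$ over the Lax spectrum. This gives the formulas \eqref{sdn}, \eqref{scn}, \eqref{sR} and \eqref{sA} for all moduli and all real $\gamma$. No value of $\gamma$ stabilizes any of the four families. For $\gamma\ge0$ the unit plane wave is more unstable than all of them, and the double-periodic waves reach its rate only in the breather limit $k\to1$.

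Among waves of any genus with branch points in $[-1,1]$, the most unstable one is always a plane wave or a $\dn$ wave. It is the unit plane wave except when $-1/4<\gamma<-1/12$. The best choice of the fourth-order coefficient, $\gamma=-1/8$, lowers the worst-case rate by the factor $2\sqrt3$.

All our statements concern the linearized equation. For the $\cn$ and phase-alternating waves, the rate remains a maximum over an explicit transcendental curve. Their comparison with the plane wave for $\gamma<0$ is not settled here, nor is the extremal problem for general complex branch points.

\end{document}
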